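\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\M}{\mathrm M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}
\newcommand{\be}{\mathbf e}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\face}{\operatorname{face}}
\newcommand{\lk}{\operatorname{lk}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\title{Monotonicity for $h^*$-vectors of matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

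\begin{abstract}
Nef line bundles on the permutohedral variety have nonnegative $h^*$-vectors on every matroid. We strengthen this positivity to monotonicity, both in the line bundle and in the matroid, with no assumption of realizability. This proves the monotonicity conjecture of Eur and Larson whenever the smaller polytope is split or the larger one is laminar, and it gives sharp upper and lower bounds for $h^*$-vectors. For simplicially positive line bundles, we replace Macaulay's inequalities by the colored Kruskal--Katona inequalities and prove monotonicity under all weak maps.
\end{abstract}

\maketitle

\section{Introduction}

The nonnegativity of the Ehrhart $h^*$-vector is a special case of a comparison. Stanley \cite{St93} proved that lattice polytopes $P\subseteq Q$ satisfy $h^*(P)\le h^*(Q)$ in each coordinate, and nonnegativity results from taking $P$ to be a point. We prove comparisons of this kind in the $K$-theory of matroids.

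\smallskip
Let $E$ be a finite set, and write $x(S)=\sum_{i\in S}x_i$ for $x\in\RR^E$ and $S\subseteq E$. By a \emph{generalized permutohedron} we mean a lattice polytope in $\RR^E$ each of whose edges is parallel to some $\be_i-\be_j$. Examples are the base polytope $B(\M)$ of a matroid and the simplex $\Delta_S=\operatorname{Conv}(\be_i:i\in S)$.

For a loopless matroid $\M$ on $E$, let $K(\M)$ be the non-augmented $K$-ring of \cite{LLPP}, with its Euler characteristic $\chi(\M,-)\colon K(\M)\to\ZZ$. A generalized permutohedron $P$ determines a nef line bundle on the permutohedral variety, and by restriction a class $\cL_P$ in $K(\M)$. Let $d=d(\M,P)$ be the degree of the polynomial $k\mapsto\chi(\M,\cL_P^{\otimes k})$. Following \cite{EL}, define the vector $h^*(\M,P)$ by
\[
\sum_{k\ge0}\chi(\M,\cL_P^{\otimes k})q^k=\frac{h_0^*(\M,P)+h_1^*(\M,P)q+\dots+h_d^*(\M,P)q^d}{(1-q)^{d+1}}.
\]
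For the Boolean matroid this is $h^*(P)$. We compare vectors coordinatewise, after padding with zeros.

Eur and Larson \cite[Theorem 1.5]{EL} proved that $h^*(\M,P)$ is a Macaulay vector when $P$ is \emph{simplicially positive}, that is, a Minkowski sum of simplices $\Delta_S$. Eur, Fink, and Larson \cite[Theorem B]{EFL} extended this to all generalized permutohedra. The analogue of Stanley's comparison was proposed in \cite[Conjecture 5.12]{EL}: an inclusion $P\subseteq Q$ should imply $h^*(\M,P)\le h^*(\M,Q)$. Our main theorem proves this for all matroids under a hypothesis on just one of the two polytopes.

\begin{definition}\label{def:classes}
Let $P\subset\RR^E$ be a generalized permutohedron.
\begin{enumerate}
\item $P$ is \emph{laminar} if it is defined by inequalities $a_F\le x(F)\le b_F$ with integer bounds, where $F$ runs over a family of subsets of $E$, any two of which are nested or disjoint.
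\item $P$ is \emph{split} if $P=\{x\in U: x(F_j)\le c_j\text{ for }j=1,\dots,m\}$, where $U$ is the intersection of a lattice box $\prod_i[a_i,b_i]$ with a hyperplane $x(E)=c$, and no point of $U$ violates two of the $m$ inequalities.
\end{enumerate}
\end{definition}

Dilated hypersimplices, Pitman--Stanley polytopes, and base polytopes of lattice path matroids are laminar. The second notion is modeled on the split matroids of \cite{JS}. The base polytope of a paving matroid of rank $r$ is split, since distinct hyperplanes $H,H'$ satisfy $x(H)+x(H')\le r+|H\cap H'|\le 2r-2$ on the hypersimplex. Almost all matroids are conjectured to be paving \cite{MNWW}.

\begin{theorem}\label{thm:main}
Let $P\subseteq Q$ be generalized permutohedra in $\RR^E$, of any dimensions. If $P$ is split or $Q$ is laminar, then
\[
h^*(\M,P)\le h^*(\M,Q)\quad\text{for every loopless matroid $\M$ on $E$.}
\]
\end{theorem}

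A point is split, so the nonnegativity proved in \cite{EL,EFL} is a special case. There is a parallel statement in the other variable. We write $\M\to\M'$, and speak of a \emph{weak map}, if $\rk_{\M'}(S)\le\rk_\M(S)$ for all $S\subseteq E$. For matroids of equal rank, this means that $B(\M')\subseteq B(\M)$.

\begin{theorem}\label{thm:weak}
Let $\M\to\M'$ be a weak map of loopless matroids of equal rank such that $B(\M')$ is split or $B(\M)$ is laminar. Then $h^*(\M',P)\le h^*(\M,P)$ for every generalized permutohedron $P$ with $d(\M',P)=d(\M,P)$, and in particular whenever $\dim P=|E|-1$.
\end{theorem}

The condition on degrees cannot be omitted (Example~\ref{ex:degree}). Our methods also give the following bounds.

\begin{corollary}\label{cor:bounds}
Let $\M$ be a loopless matroid of rank $r$, and let $\emptyset=F_0\subsetneq\dots\subsetneq F_r=E$ be a chain of flats. Define $\pi\colon\RR^E\to\RR^r$ by $\pi(x)_i=x(F_i\setminus F_{i-1})$. Every generalized permutohedron $P$ of dimension $|E|-1$ satisfies
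\[
h^*(\pi(P))\le h^*(\M,P)\le h^*(\mathrm U_{r,E},P),
\]
where $\mathrm U_{r,E}$ is the uniform matroid. For a given $P$ and a given chain, each bound is attained by a loopless matroid of rank $r$.
\end{corollary}

These results rest on a comparison theorem (Theorem~\ref{thm:comparison}), which expresses $\chi(\M,\cL_Q^{\otimes k})$ as the Ehrhart polynomial of a Cohen--Macaulay complex of lattice polytopes. We obtain such a complex from any pair of regular subdivisions of $B(\M)$ and $Q$ into generalized permutohedra, and we use this freedom to place one complex inside another. When both subdivisions are trivial, the construction is the polyhedral form of the tropical initial degeneration of \cite{EFL}, which was analyzed there using Hilbert schemes and Frobenius splittings. Our proof is topological. Contractibility arguments for Euler characteristics on matroids appear earlier in work of Wang \cite{Wang}, which takes the Cohen--Macaulay property from \cite{EFL}.

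\smallskip
In the original setting of \cite[Theorem 1.5]{EL}, a different complex gives more. A simplicial complex is \emph{$d$-colorable} if its vertices can be given $d$ colors so that no face repeats a color.

\begin{theorem}\label{thm:colored}
Let $P$ be simplicially positive. One can assign to each loopless matroid $\M$ on $E$ a $d(\M,P)$-colorable simplicial complex $\Gamma_\M$ such that
\begin{enumerate}
\item $h^*_k(\M,P)$ is the number of faces of $\Gamma_\M$ with $k$ vertices, and
\item $\Gamma_{\M'}\subseteq\Gamma_\M$ for every weak map $\M\to\M'$, whether or not it preserves the rank.
\end{enumerate}
\end{theorem}

Thus these $h^*$-vectors obey the colored Kruskal--Katona inequalities of Frankl, F\"uredi, and Kalai \cite{FFK}, which are strictly stronger than Macaulay's. For instance, $\big(h_k^*/\binom dk\big)^{1/k}$ is nonincreasing for $1\le k\le d$. This fails for general $P$ (Example~\ref{ex:beta}). For the smaller class of zonotopal line bundles, Li \cite{Li} has proved real-rootedness.

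\smallskip
We do not settle \cite[Conjecture 5.12]{EL} in full. Theorem~\ref{thm:cells} is the most general case that we prove, and Section~\ref{sec:examples} describes what is left.

\subsection*{Organization}
Section~\ref{sec:comparison} contains the comparison theorem. We deduce Theorems~\ref{thm:main} and~\ref{thm:weak} and Corollary~\ref{cor:bounds} in Section~\ref{sec:monotone}. Section~\ref{sec:colored} treats simplicially positive line bundles, and Section~\ref{sec:examples} collects examples and problems.

\section{The comparison theorem}\label{sec:comparison}

After the preliminaries in Section~\ref{ssec:prelim}, we state the theorem. Its enumerative part is proved in Section~\ref{ssec:count} and its topological part in Section~\ref{ssec:CM}. Throughout, $\M$ is a loopless matroid of rank $r$ on $E$, and homology has rational coefficients.

\subsection{Subdivisions and tropical linear spaces}\label{ssec:prelim}
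Let $N=\RR^E/\RR(1,\dots,1)$. For a generalized permutohedron $Q$ and $x\in N$, let $\face_x(Q)$ be the face on which $\langle-,x\rangle$ is smallest.

A function $\nu\colon Q\cap\ZZ^E\to\RR$ is \emph{M-convex} if, for every $x\in N$, the minimizers of $\nu+\langle-,x\rangle$ are the lattice points of a generalized permutohedron $C_x(\nu)$. This agrees with the usual definition \cite[Theorem 6.30]{Mur}. The $C_x(\nu)$ are the \emph{cells} of a regular subdivision of $Q$, and $\nu$ extends to a convex function on $Q$ that is affine on each cell. The polyhedron dual to a cell $C$ is
\[
R_C=\{x\in N: C\subseteq C_x(\nu)\}.
\]
It has codimension $\dim C$, and its faces are the $R_{C'}$ with $C'\supseteq C$.

A \emph{tropical linear space over $\M$} is a set of the form
\[
T_\mu=\{x\in N: C_{-x}(\mu)\text{ is the base polytope of a loopless matroid}\},
\]
where $\mu$ is M-convex on $B(\M)$. The case $\mu=0$ is the Bergman fan $\Sigma_\M$, and translates of $T_\mu$ are again tropical linear spaces over $\M$. A subset of $N$ is \emph{tropically convex} if its preimage in $\RR^E$ is closed under coordinatewise minimum. We use the following facts from \cite{Spe}, \cite[Section 4.4]{MS}, and \cite{Ham}.
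\begin{itemize}
\item $T_\mu$ is a balanced polyhedral complex of dimension $r-1$ with recession fan $\Sigma_\M$, all weights being $1$.
\item $T_\mu$ is tropically convex.
\item If $C_0(\mu)=B(\M')$ with $\M'$ loopless, then $T_\mu$ agrees with $\Sigma_{\M'}$ near the origin.
\end{itemize}
A \emph{braid hyperplane} is a hyperplane $x_i-x_j=a$ in $N$. The closed half-spaces that it bounds are tropically convex. Intersections of tropically convex sets are tropically convex, and nonempty tropically convex sets are contractible \cite[Theorem 2]{DS}.

We say that $T$ is \emph{transverse} to a finite arrangement $\cA$ of braid hyperplanes if, whenever a cell of $T$ meets a flat of $\cA$, their direction spaces together span $N$. For any $T$ and $\cA$, the translate $T+w$ is transverse to $\cA$ for all $w$ outside finitely many affine hyperplanes.

A list $(S_1,\dots,S_m)$ of nonempty subsets of $E$ satisfies the \emph{dragon Hall--Rado condition} if $\rk_\M(\bigcup_{j\in J}S_j)\ge|J|+1$ for all nonempty $J\subseteq\{1,\dots,m\}$. For any list, let $I_\M(S_1,\dots,S_m)$ be the set of $b\in\ZZ_{\ge0}^m$ such that the list containing $b_j$ copies of each $S_j$ satisfies this condition. It is the set of lattice points of the independence polytope of a polymatroid \cite{Edm}. By \cite[Corollary 7.5]{LLPP}, the polytope $P=\Delta_{S_1}+\dots+\Delta_{S_m}$ satisfies
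\begin{equation}\label{eq:DHR}
\chi(\M,\cL_P^{\otimes k})=\sum_{b\in I_\M(S_1,\dots,S_m)}\ \prod_{j=1}^m\binom{k+b_j-1}{b_j}.
\end{equation}
Let $H_S\subset N$ be the tropical hyperplane on which $\min_{i\in S}x_i$ is attained at least twice.

\begin{proposition}\label{prop:stable}
Let $T$ be a tropical linear space over $\M$. The stable intersection of $T$ with arbitrary translates of $H_{S_1},\dots,H_{S_m}$ is nonempty if and only if $(S_1,\dots,S_m)$ satisfies the dragon Hall--Rado condition.
\end{proposition}

\begin{proof}
Both statements fail if $m\ge r$. Otherwise, neither changes if we append copies of $E$ until $m=r-1$, because a nonzero tropical cycle with nonnegative weights has positive degree with respect to $H_E$. The degree of the stable intersection is unchanged on passing to recession fans \cite{AHR}. By \cite[Theorem 5.2.4]{BES}, it is $1$ if the condition holds and $0$ if not.
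\end{proof}

For an M-convex function $\nu$ on $Q$ and a tropical linear space $T$ over $\M$, set
\[
\Delta(T,\nu)=\{\text{cells $C$ of $\nu$}: R_C\cap T\ne\emptyset\}.
\]
This is a subcomplex of the subdivision. We call a polytopal complex Cohen--Macaulay if its triangulations are Cohen--Macaulay over $\QQ$.

\begin{theorem}\label{thm:comparison}
Replace $T$ by a general translate, and let $\Delta=\Delta(T,\nu)$. Then
\begin{enumerate}
\item $\chi(\M,\cL_Q^{\otimes k})$ is the number of lattice points in $k|\Delta|$ for all $k\ge0$, and
\item $\Delta$ is Cohen--Macaulay of dimension $d(\M,Q)$.
\end{enumerate}
\end{theorem}

To make ``general'' precise, choose a point $x_C\in R_C$ for each cell $C$, and let $\cA$ consist of all braid hyperplanes through these points. We require $T$ to be transverse to $\cA$.

\subsection{Counting lattice points}\label{ssec:count}
A function of polytopes is \emph{valuative} if it respects all linear relations among their indicator functions. Let $e$ be the Euler characteristic on finite unions of closed polyhedra, computed after intersecting with a large polytope. It respects linear relations among indicator functions. Since the large polytope may be taken tropically convex, $e(X)=1$ whenever $X$ is nonempty and tropically convex. We write $[\,\cdot\,]$ for the truth value of a statement.

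For a fixed point $u$ and linear functional $x$, the function
\begin{equation}\label{eq:face}
P\longmapsto[u\in\face_x(P)]
\end{equation}
is valuative on all polytopes. Indeed, on any finite collection of polytopes it equals
\[
[u\in P]-e\big(P\cap\{y:\|y-u\|_\infty\le\delta,\ \langle y-u,x\rangle=-\varepsilon\}\big)\qquad\text{for }0<\varepsilon\ll\delta\ll1.
\]
The function $P\mapsto\chi(\M,\cL_P)$ is also valuative, since the $K$-class of $\cL_P$ on the permutohedral variety is \cite[Appendix A]{EHL}.

\begin{lemma}\label{lem:count}
Suppose that $T$ is transverse to the arrangement of hyperplanes $x_i=x_j$. For a generalized permutohedron $P$, let $N_u(P)=\{x\in N:u\in\face_x(P)\}$. Then
\[
\chi(\M,\cL_P)=\sum_{u\in\ZZ^E}e(N_u(P)\cap T).
\]
\end{lemma}

\begin{proof}
Both sides are invariant under lattice translations of $P$, and both are valuative, the right side by \eqref{eq:face}. We first reduce to products of simplices.

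Translate $P$ so that it is the base polytope of a polymatroid with rank function $p$. Intersecting the Brianchon--Gram formula of \cite[Theorem 4.2]{DF} with the nonnegative orthant expresses the indicator function of $P$ through those of the polytopes
\[
\{x\ge0: x(E)=p(E),\ x(X_i)\le p(X_i)\text{ for all }i\}=\sum_{i=0}^{\ell-1}\big(p(X_{i+1})-p(X_i)\big)\Delta_{E\setminus X_i},
\]
where $\emptyset=X_0\subsetneq\dots\subsetneq X_\ell=E$. Each of these has a fine mixed subdivision \cite[Section 14]{Pos}. We may therefore assume that $P=\Delta_{S_1}+\dots+\Delta_{S_m}$ with $\dim P=\sum_j(|S_j|-1)$.

The lattice points of this $P$ are the distinct sums $u=\be_{i_1}+\dots+\be_{i_m}$ with $i_j\in S_j$. For such a point, $N_u(P)$ is the set of $x$ with $x_{i_j}=\min_{i\in S_j}x_i$ for all $j$. For $b\in\ZZ^m_{\ge0}$, let $\Lambda_b$ be the set of $x$ such that the $j$th of these minima is attained at least $b_j+1$ times for every $j$. Then
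\[
\sum_u[x\in N_u(P)]=\sum_b[x\in\Lambda_b],
\]
because each side is the product over $j$ of the number of times the $j$th minimum is attained. The sets $\Lambda_b$ are tropically convex. Hence the sum in the lemma counts the $b$ for which $\Lambda_b$ meets $T$.

The direction spaces of the $\Delta_{S_j}$ are independent, so $\Lambda_b$ is the support of the stable intersection $H_{S_1}^{b_1}\cdots H_{S_m}^{b_m}$. By transversality, $T$ meets $\Lambda_b$ exactly when their stable intersection is nonempty. By Proposition~\ref{prop:stable}, this happens exactly when $b\in I_\M(S_1,\dots,S_m)$. Now apply \eqref{eq:DHR} with $k=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comparison}(1)]
Both numbers are $1$ when $k=0$, so let $k\ge1$. Write $\mathbf 1_Q=\sum_C\epsilon_C\mathbf 1_C$ by inclusion--exclusion over the cells. For large $t_0$, the same relation holds among the polytopes
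\[
\widehat C=\{(y,t):y\in kC,\ k\nu(y/k)\le t\le t_0\}
\]
and the similarly defined $\widehat Q$. Given a lattice point $u\in kQ$, let $C(u)$ be the smallest cell containing $u/k$. Apply \eqref{eq:face} with the point $(u,k\nu(u/k))$ and the functional $(x,1)$. Since $\nu+\langle-,x_C\rangle$ is constant on $C$, we obtain
\[
[x\in R_{C(u)}]=\sum_C\epsilon_C\,[x-x_C\in N_u(kC)].
\]
Each $T-x_C$ satisfies the hypothesis of Lemma~\ref{lem:count}. Restricting to $x\in T$, applying $e$, and summing over $u$ gives
\[
\sum_{u\in kQ\cap\ZZ^E}e(R_{C(u)}\cap T)=\sum_C\epsilon_C\,\chi(\M,\cL_{kC})=\chi(\M,\cL_{kQ}).
\]
The polyhedron $R_{C(u)}$ is an intersection of half-spaces bounded by braid hyperplanes, so it is tropically convex. The summand on the left is therefore $[C(u)\in\Delta]=[u\in k|\Delta|]$.
\end{proof}

\subsection{The Cohen--Macaulay property}\label{ssec:CM}
Call a list of braid hyperplanes \emph{independent} if the corresponding list of pairs $\{i,j\}$ satisfies the dragon Hall--Rado condition. The independent sublists of a finite list form a matroid \cite{Edm}. We denote its rank function by $\rho$.

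\begin{lemma}\label{lem:rank}
Let $G$ be a list of braid hyperplanes, and let $\pi_G\colon N\to\RR^G$ be given by their linear forms $x_i-x_j$.
\begin{enumerate}
\item If $G$ is independent, then $\pi_G(T)=\RR^G$.
\item $\rho(G)=\dim\pi_G(T)$. In particular, $\rho(G)$ depends only on the span of the forms.
\item If $G\subseteq\cA$ and $T$ meets the intersection $H$ of the members of $G$, then $\rho(G)=\operatorname{codim}H$.
\end{enumerate}
\end{lemma}

\begin{proof}
A stable intersection lies in the set-theoretic intersection, so (1) follows from Proposition~\ref{prop:stable}. Conversely, if $\pi_G(T)$ has dimension $|G|$, then some fiber of $\pi_G$ meets a cell of $T$ transversally, and $G$ is independent by the same proposition. Applying both directions to the sublists of $G$ proves (2). In (3), transversality provides a cell of $T$ whose image under $\pi_G$ has dimension $\operatorname{codim}H$.
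\end{proof}

The next lemma is the main step.

\begin{lemma}\label{lem:key}
Let $G_0$ and $G$ be lists of hyperplanes in $\cA$, and let $H$ be the intersection of the members of $G_0$. Choose a closed half-space $g^+$ bounded by each $g\in G$, and put
\[
X=T\cap H\cap\bigcap_{g\in G}g^+,\qquad \partial X=X\cap\bigcup_{g\in G}g.
\]
Then $H_i(X,\partial X)=0$ unless $i=\rho(G_0\cup G)-\rho(G_0)$.
\end{lemma}

\begin{proof}
We use induction on $|G|$. Put $s=\rho(G_0\cup G)-\rho(G_0)$. If $X$ is empty, or if a member of $G$ contains $H$, then $X=\partial X$ and there is nothing to prove. Assume otherwise. Then $X$ is contractible, which settles the case $G=\emptyset$. Also $\rho(G_0)=\operatorname{codim}H$.

Suppose first that deleting some $g\in G$ does not lower $\rho(G_0\cup G)$. Let $(X',\partial X')$ be the pair defined by $(G_0,G\setminus g)$, and let $(X^0,\partial X^0)$ be the pair defined by $(G_0\cup g,G\setminus g)$. Let $(X^-,\partial X^-)$ be obtained from $(X,\partial X)$ by choosing the other side of $g$. By excision, the sequence of the triple $(X',\partial X'\cup X^0,\partial X')$ gives an exact sequence
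\[
H_i(X',\partial X')\longrightarrow H_i(X,\partial X)\oplus H_i(X^-,\partial X^-)\longrightarrow H_{i-1}(X^0,\partial X^0).
\]
The left term vanishes for $i\ne s$ by induction. If $X^0$ is nonempty, then $\rho(G_0\cup g)=\rho(G_0)+1$ by Lemma~\ref{lem:rank}(3). So the right term also vanishes for $i\ne s$, and hence so does the middle term.

Suppose instead that every member of $G$ is a coloop of $G_0\cup G$. Let $B$ be a basis of $G_0$. Then $B\cup G$ is independent. The $\operatorname{codim}H$ members of $B$ have linearly independent forms, so they cut out $H$. By Lemma~\ref{lem:rank}(1), some point of $T\cap H$ lies on every member of $G$. Thus all intersections of the sets $X\cap g$, for $g\in G$, are nonempty and tropically convex. Their union $\partial X$ is contractible by the nerve theorem, so $H_*(X,\partial X)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comparison}(2)]
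For $C\in\Delta$, the set $X_C=R_C\cap T$ is contractible. An intersection of such sets is $X_{C'}$ if the corresponding cells have a least upper bound $C'$ in $\Delta$, and it is empty otherwise. The nerve theorem \cite[Theorem 10.6]{Bj} therefore gives homotopy equivalences
\[
|\Delta|\simeq\bigcup_{C\in\Delta}X_C=T\qquad\text{and}\qquad \Delta_{>C}\simeq\bigcup_{C'\in\Delta_{>C}}X_{C'}=T\cap\partial R_C.
\]
Here the poset $\Delta_{>C}$ of cells of $\Delta$ strictly containing $C$ is identified with its order complex, and $\partial R_C$ is the relative boundary. In particular, $|\Delta|$ is contractible.

Each edge of the subdivision is dual to a polyhedron whose affine hull belongs to $\cA$. Let $G_0$ consist of the hyperplanes coming from the edges of $C$. They cut out the affine hull of $R_C$. For each cell $C'$ of $\nu$ having $C$ as a facet, choose an edge of $C'$ not parallel to $C$, and let $G$ list the resulting hyperplanes. They cut out the facets of $R_C$. With the appropriate sides, the pair in Lemma~\ref{lem:key} is $(X_C,T\cap\partial R_C)$.

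The lineality space of $R_C$ is the annihilator of the direction space of $Q$. So the forms of $G_0\cup G$ span that direction space, and $d=\rho(G_0\cup G)$ does not depend on $C$, by Lemma~\ref{lem:rank}(2). Moreover $\rho(G_0)=\dim C$, by Lemma~\ref{lem:rank}(3). For a point $y$ in the relative interior of $C$, we conclude that
\[
H_i(|\Delta|,|\Delta|\setminus y)\cong\widetilde H_{i-\dim C-1}(\Delta_{>C})\cong H_{i-\dim C}(X_C,T\cap\partial R_C)
\]
vanishes for $i\ne d$. For a maximal cell $C$, this forces $\dim C=d$. By Munkres' criterion \cite{Mun}, the vanishing of reduced and local homology below degree $d$ implies that $\Delta$ is Cohen--Macaulay. Finally, $d=d(\M,Q)$ by part (1).
\end{proof}

\section{Monotonicity}\label{sec:monotone}

We prove monotonicity along subdivisions in Section~\ref{ssec:cells}. In Section~\ref{ssec:classes}, we construct the subdivisions needed for the theorems in the introduction.

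\subsection{Passing to a cell}\label{ssec:cells}
For generalized permutohedra $P\subseteq Q$, write $P\prec Q$ if $P=C_0(\nu)$ for some M-convex function $\nu$ on $Q$. Let $\preceq$ be the transitive closure of this relation. Every face $P$ of $Q$ satisfies $P\prec Q$, as one sees by taking $\nu$ linear.

\begin{theorem}\label{thm:cells}
Let $\M$ and $\M'$ be loopless matroids on $E$, and let $P$ and $Q$ be generalized permutohedra.
\begin{enumerate}
\item If $P\preceq Q$, then $h^*(\M,P)\le h^*(\M,Q)$.
\item If $B(\M')\preceq B(\M)$ and $d(\M',P)=d(\M,P)$, then $h^*(\M',P)\le h^*(\M,P)$.
\end{enumerate}
\end{theorem}

The $h^*$-vector of a $d$-dimensional complex of lattice polytopes is the numerator of its Ehrhart series over $(1-q)^{d+1}$. The following lemma combines results of Betke and McMullen and of Stanley.

\begin{lemma}\label{lem:stanley}
Let $\Delta'\subseteq\Delta$ be nonempty Cohen--Macaulay complexes of lattice polytopes. Assume that $\dim\Delta'=\dim\Delta$, or that $|\Delta'|=|\Delta|\cap P$ for a convex set $P$. Then $h^*(\Delta')\le h^*(\Delta)$.
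\end{lemma}

\begin{proof}
A pulling triangulation $\cT$ of $\Delta$ restricts to a triangulation $\cT'$ of $\Delta'$. For a simplex $\sigma$, let $\operatorname{Box}_\sigma(q)$ enumerate by last coordinate the lattice points $\sum_{v\in\sigma}\lambda_v(v,1)$ with all $0<\lambda_v<1$, so that $\operatorname{Box}_\emptyset=1$. Sorting the lattice points of the cone over $\cT$ by the fractional parts of their coefficients gives the formula of \cite{BM},
\[
h^*(\Delta;q)=\sum_{\sigma\in\cT}\operatorname{Box}_\sigma(q)\,h(\lk_{\cT}\sigma;q),
\]
and likewise for $\Delta'$. The links are Cohen--Macaulay, so all terms have nonnegative coefficients. It suffices to show that $h(\lk_{\cT'}\sigma)\le h(\lk_\cT\sigma)$ for $\sigma\in\cT'$.

By \cite[Theorem 2.1]{St93}, Cohen--Macaulay simplicial complexes $K'\subseteq K$ satisfy $h(K')\le h(K)$ provided that no $\dim K'+2$ vertices of $K'$ form a face of $K$. Under our first assumption, the two links have equal dimension, so this applies. Under the second, a simplex of $\cT$ with all its vertices in $\cT'$ lies in $P$, and hence belongs to $\cT'$. Thus $\lk_{\cT'}\sigma$ is an induced subcomplex of $\lk_\cT\sigma$, and the condition holds again.
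\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cells}]
In each part, we fix a general $w\in N$ and take $\varepsilon>0$ sufficiently small. Translation by $\varepsilon w$ is then general in the sense of Theorem~\ref{thm:comparison}. For a face $C$ of $P$, let $N_C=\{x:C\subseteq\face_x(P)\}$ be its normal cone. For any fan $\Sigma$, we have
\[
N_C\cap(\Sigma+\varepsilon w)=\varepsilon\big(N_C\cap(\Sigma+w)\big).
\]
So if this set is nonempty, it meets any prescribed neighborhood of the origin once $\varepsilon$ is small.

For (1), we may assume that $P=C_0(\nu)$ with $\nu$ M-convex on $Q$. Let $T=\Sigma_\M+\varepsilon w$. Let $\Delta=\Delta(T,\nu)$, and let $\Delta'=\Delta(T,0_P)$, where $0_P$ is the zero function on $P$. For a face $C$ of $P$, we have $R_C\subseteq N_C$ because $\nu$ is constant on $P$. These two sets agree near the origin, because $C_x(\nu)=\face_x(P)$ for small $x$. Hence $T$ meets $R_C$ if and only if it meets $N_C$. It follows that $\Delta'$ consists of the cells of $\Delta$ contained in $P$, and $|\Delta'|=|\Delta|\cap P$. Apply Theorem~\ref{thm:comparison} and Lemma~\ref{lem:stanley}.

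For (2), suppose first that $B(\M')=C_0(\mu)$ with $\mu$ M-convex on $B(\M)$, with no assumption on degrees. The sets $T_\mu+\varepsilon w$ and $\Sigma_{\M'}+\varepsilon w$ agree on a neighborhood of the origin that is independent of $\varepsilon$. Therefore
\[
\Delta(\Sigma_{\M'}+\varepsilon w,0_P)\subseteq\Delta(T_\mu+\varepsilon w,0_P).
\]
By Theorem~\ref{thm:comparison}, we have $d(\M',P)\le d(\M,P)$. When the degrees are equal, Lemma~\ref{lem:stanley} gives $h^*(\M',P)\le h^*(\M,P)$.

In a general chain from $B(\M')$ to $B(\M)$, each member lies in the unit cube and contains $B(\M')$, so it is the base polytope of a loopless matroid. The degrees weakly increase along the chain and agree at its ends. They are therefore constant, and the previous case applies to each step.
\end{proof}

\subsection{Split and laminar polytopes}\label{ssec:classes}
We extend functions by $+\infty$ outside their domains. M-convexity is preserved by adding a separable convex function, by restricting to a lattice box that meets the domain, and by the infimal convolution
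\[
(\nu_1\mathbin\square\nu_2)(u)=\inf_{y\in\ZZ^E}\big(\nu_1(y)+\nu_2(u-y)\big)
\]
of functions that are bounded below \cite[Theorem 6.13]{Mur}. These statements allow unbounded domains, such as a lattice $\{z\in\ZZ^F:z(F)=0\}$ with $F\subseteq E$.

\begin{proposition}\label{prop:split}
If $P\subseteq Q$ are generalized permutohedra and $P$ is split, then $P\preceq Q$.
\end{proposition}

\begin{proof}
Use the notation of Definition~\ref{def:classes}(2). The $\ell^1$-distance to the box is separable convex, so $Q\cap U$ is a generalized permutohedron with $Q\cap U\prec Q$. We may thus assume that $Q\subseteq U$, and we discard the inequalities $x(F_j)\le c_j$ that hold on all of $Q$.

For each remaining $j$, the slice $Q\cap\{x(F_j)=c_j\}$ lies in $P$. For if a point of the slice violated another inequality, then moving it slightly toward a point of $Q$ with $x(F_j)>c_j$ would produce a point violating two. The slice is therefore a face of $P$. Let $Q_j=Q\cap\{x(F_j)\ge c_j\}$. Each vertex of $Q_j$ is a vertex of $Q$ or of the slice, and each edge of $Q_j$ lies in an edge of $Q$ or of the slice. So $Q_j$ is a generalized permutohedron.

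Consider the convex function $\nu(y)=\sum_j\max(0,y(F_j)-c_j)$ on $Q$. It is affine on $P$ and on each $Q_j$. On the set of minimizers of $\nu+\langle-,x\rangle$, every summand of $\nu$ must be affine. That set therefore lies in $P$ or in some $Q_j$, and is a face of it. Hence $\nu$ restricts to an M-convex function on the lattice points of $Q$, and $C_0(\nu)=P$.
\end{proof}

The next argument iterates a variant of the corank valuation of a matroid; see \cite{JS} for that construction.

\begin{proposition}\label{prop:laminar}
If $P\subseteq Q$ are generalized permutohedra and $Q$ is laminar, then $P\preceq Q$.
\end{proposition}

\begin{proof}
We use induction on $|E|$, the case $|E|=1$ being trivial. Enlarge the family defining $Q$ so that it contains $E$ and all singletons, and let $D=\prod_i[a_{\{i\}},b_{\{i\}}]$. Let $F$ be minimal among the members with at least two elements.

Let $\overline E$ be obtained from $E$ by collapsing $F$ to one element, and let $\pi\colon\RR^E\to\RR^{\overline E}$ add up the coordinates in $F$. This map sends a generalized permutohedron onto a generalized permutohedron, surjectively on lattice points. The polytope $\pi(Q)$ is laminar. It is defined by the inequalities of $Q$ indexed by sets not contained in $F$, together with the condition that the new coordinate lie in
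\[
[a_F,b_F]\cap\Big[\sum_{i\in F}a_{\{i\}},\ \sum_{i\in F}b_{\{i\}}\Big].
\]
For a generalized permutohedron $\overline P\subseteq\pi(Q)$, put $\pi^*\overline P=\pi^{-1}(\overline P)\cap D$. Then $Q=\pi^*\pi(Q)$.

Let $\iota$ be the M-convex function that is zero on $\ker\pi\cap\ZZ^E=\{z\in\ZZ^F:z(F)=0\}$ and $+\infty$ elsewhere. Identify $\overline E$ with a subset of $E$ by choosing an element of $F$. If $\overline\nu$ is M-convex on $\overline P$, then $\overline\nu\circ\pi=\overline\nu\mathbin\square\iota$ is M-convex, and so is its restriction to $D$. This restriction has domain $\pi^*\overline P$ and is minimized on $\pi^*C_0(\overline\nu)$. Thus $\pi^*$ preserves generalized permutohedra and the relation $\prec$. By induction $\pi(P)\preceq\pi(Q)$, and so $\pi^*\pi(P)\preceq Q$.

It remains to show that $P\prec\pi^*\pi(P)$. For a lattice point $u$ of $\pi^*\pi(P)$, set
\[
\nu(u)=\min\{\|u-y\|_1: y\in P\cap\ZZ^E,\ \pi(y)=\pi(u)\}.
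\]
This is the restriction to $D$ of $0_P\mathbin\square(\iota+\|\cdot\|_1)$, so it is M-convex. Its minimizers are the lattice points of $P$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:weak}]
Combine Theorem~\ref{thm:cells} with Propositions~\ref{prop:split} and~\ref{prop:laminar}. If $\dim P=|E|-1$, the proof of Theorem~\ref{thm:comparison}(2) and Lemma~\ref{lem:rank}(2) show that $d(\M,P)=\dim T=r-1$. The condition on degrees is then automatic.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bounds}]
The hypersimplex $B(\mathrm U_{r,E})$ is laminar, which gives the upper bound. The face of $B(\M)$ on which $x(F_i)=i$ for all $i$ is the base polytope of the loopless matroid $\M'=\bigoplus_i\mathrm U_{1,F_i\setminus F_{i-1}}$. Hence $h^*(\M',P)\le h^*(\M,P)$ by Theorem~\ref{thm:cells}(2). The wonderful variety of $\M'$ is the permutohedral variety of dimension $r-1$, on which $\cL_P$ restricts to the line bundle of $\pi(P)$. So $h^*(\M',P)=h^*(\pi(P))$. The two bounds are attained by $\M'$ and $\mathrm U_{r,E}$.
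\end{proof}

\section{Simplicially positive line bundles}\label{sec:colored}

We now prove Theorem~\ref{thm:colored}. The idea is to read \eqref{eq:DHR} as a count of multichains. We order subsets $I\subset\ZZ^m_{\ge0}$ coordinatewise and write $\mathcal O(I)$ for the order complex.

\begin{lemma}\label{lem:order}
If $I$ is the set of lattice points of the independence polytope of a polymatroid of rank $d$, then $\mathcal O(I)$ is Cohen--Macaulay of dimension $d$.
\end{lemma}

\begin{proof}
We use induction on the number of maximal elements of $I$. If there is only one, then $I$ is a product of chains, and $\mathcal O(I)$ triangulates a $d$-dimensional product of simplices.

Otherwise some coordinate, say the first, is not constant on the maximal elements. Let $a$ be its largest value, and set
\[
I_1=\{b\in I:b_1\le a-1\},\qquad J=\{b'\in\ZZ_{\ge0}^{m-1}:(a,b')\in I\},\qquad I_2=\{0,\dots,a\}\times J.
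\]
Then $I=I_1\cup I_2$ and $I_1\cap I_2=\{0,\dots,a-1\}\times J$. The sets $I_1$, $I_2$, and $I_1\cap I_2$ come from polymatroids of ranks $d$, $d$, and $d-1$, and each has fewer maximal elements than $I$. Since $I_1$ and $I_2$ are order ideals, $\mathcal O(I)=\mathcal O(I_1)\cup\mathcal O(I_2)$. The Stanley--Reisner rings therefore fit into an exact sequence
\[
0\to\QQ[\mathcal O(I)]\to\QQ[\mathcal O(I_1)]\oplus\QQ[\mathcal O(I_2)]\to\QQ[\mathcal O(I_1\cap I_2)]\to0.
\]
By induction, the middle term has depth $d+1$ and the right term has depth $d$. So the left term has depth $d+1$.
\end{proof}

We use the colored system of parameters of Stanley \cite{St79}; see also \cite{BFS}. Liu and Mason \cite{LM} proved weak map inequalities for the $h$-vector of a different order complex, that of the lattice of flats.

\begin{proof}[Proof of Theorem~\ref{thm:colored}]
Write $P=\Delta_{S_1}+\dots+\Delta_{S_m}$, allowing repetitions, and let $I_\M=I_\M(S_1,\dots,S_m)$. For $k\ge1$, the number of multichains $b^1\le\dots\le b^k=b$ in $\ZZ^m_{\ge0}$ is $\prod_j\binom{k+b_j-1}{b_j}$. By \eqref{eq:DHR}, the Hilbert function of $\QQ[\mathcal O(I_\M)]$ is thus $k\mapsto\chi(\M,\cL_P^{\otimes k})$. By Lemma~\ref{lem:order}, this ring is Cohen--Macaulay, and the polymatroid $I_\M$ has rank $d=d(\M,P)$.

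Let $A$ be the polynomial ring over $\QQ$ with a variable $z_b$ for each $b\in\{0,\dots,|E|\}^m$, and fix a term order on $A$. Put $|b|=\sum_jb_j$ and $\theta_j=\sum_{|b|=j}z_b$. Let $J_\M\subseteq A$ be generated by
\[
z_b\quad(b\notin I_\M),\qquad z_bz_{b'}\quad(b,b'\text{ incomparable}),\qquad\theta_j\quad(j\ge0).
\]
Then $A/J_\M=\QQ[\mathcal O(I_\M)]/(\theta_0,\dots,\theta_d)$. Distinct vectors with equal coordinate sum are incomparable, so $z_b^2\equiv z_b\theta_{|b|}\equiv0$ modulo $J_\M$. Hence the quotient is artinian, and $\theta_0,\dots,\theta_d$ is a system of parameters. By the Cohen--Macaulay property, the Hilbert function of $A/J_\M$ is $h^*(\M,P)$.

The monomials outside the initial ideal of $J_\M$ are squarefree and are closed under taking divisors. Their supports form a simplicial complex $\Gamma_\M$ satisfying (1). Each face is a chain in $I_\M$, and it avoids $0$ because $z_0=\theta_0$. So $b\mapsto|b|$ is a coloring by $\{1,\dots,d\}$. Finally, a weak map $\M\to\M'$ gives $I_{\M'}\subseteq I_\M$, and hence $J_\M\subseteq J_{\M'}$. Passing to initial ideals proves (2).
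\end{proof}

\section{Examples and problems}\label{sec:examples}

We begin with an application that uses both variables, and then show that two of our hypotheses are needed.

\begin{example}
For a connected matroid $\M$ on at least two elements, the last entry of $h^*(\M,B(\M^\perp))$ is Speyer's invariant $\omega(\M)$ \cite[Section 5.1]{EL}. Let $\M\to\M'$ be a weak map of such matroids as in Theorem~\ref{thm:weak}. The reflection $x\mapsto(1,\dots,1)-x$ preserves the relation $\preceq$ and sends $B(\M)$ to $B(\M^\perp)$. Theorem~\ref{thm:cells} therefore gives
\[
h^*(\M',B(\M'^\perp))\le h^*(\M,B(\M'^\perp))\le h^*(\M,B(\M^\perp)).
\]
\end{example}

\begin{example}\label{ex:degree}
Let $\M=\mathrm U_{3,4}$ and $\M'=\mathrm U_{2,3}\oplus\mathrm U_{1,1}$, and let $P=-\Delta_{\{1,2,3\}}$. The polytope $B(\M')$ is a facet of the laminar polytope $B(\M)$. The line bundle $\cL_P$ maps the wonderful variety of $\M$ onto a plane and that of $\M'$ onto a conic. The Euler characteristics of $\cL_P^{\otimes k}$ are $\binom{k+2}2$ and $2k+1$. Thus $h^*(\M,P)=(1,0,0)$, while $h^*(\M',P)=(1,1)$. So Theorem~\ref{thm:weak} fails without the condition on degrees, and Theorem~\ref{thm:colored}(2) fails without simplicial positivity.
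\end{example}

\begin{example}\label{ex:beta}
For $P=-\Delta_E$, the vector $h^*(\M,P)$ is the $h$-vector of the reduced broken circuit complex \cite[Example 5.8]{EL}. For $\M=\mathrm U_{3,4}$ it is $(1,1,1)$. This is a Macaulay vector, but a simplicial complex with one vertex has no edges. So Theorem~\ref{thm:colored}(1) does not extend to all generalized permutohedra.
\end{example}

Theorem~\ref{thm:cells} covers more pairs than Theorem~\ref{thm:main}. For example, infimal convolution shows that $P\preceq Q$ and $P'\preceq Q'$ imply $P+P'\preceq Q+Q'$. However, there are weak maps that do not come from cells of matroid subdivisions; see the introduction of \cite{LM}. For an inclusion $P\subseteq Q$ with $P\not\preceq Q$, our construction does not produce nested complexes, and \cite[Conjecture 5.12]{EL} is not decided by this paper. The same gap occurs in the other variable.

\begin{question}
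Let $\M\to\M'$ be an arbitrary weak map of loopless matroids of equal rank. Is $h^*(\M',P)\le h^*(\M,P)$ for every generalized permutohedron $P$ of dimension $|E|-1$?
\end{question}

\end{document}
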